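\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ac}{autocorr}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rk}{rk}

\title{Self-correspondences of minimal degree on the symmetric square of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a very general curve of genus $g\geq 28$ and gonality $k\geq 3$. We prove that the auto-correspondence degree of $C^{(2)}$ is $4(k-1)^2$, and we classify the correspondences attaining it. This value was known for $g>6k-2$. Our result covers every gonality, and in particular the very general curve of genus $g$.
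\end{abstract}

\noindent\textbf{Keywords}: Symmetric product, correspondence, gonality, Schiffer variation.

\section{Introduction}

In this paper we determine the self-correspondences of least degree on the symmetric square of a very general curve. By a \emph{self-correspondence} of a variety $X$ we mean an irreducible subvariety $Z\subset X\times X$, different from the diagonal, whose two projections are dominant and generically finite. If $a(Z)$ and $b(Z)$ are their degrees, the \emph{auto-correspondence degree} of $X$ is
\[
\ac(X)=\min_Z\ a(Z)\,b(Z).
\]
This invariant is due to Lazarsfeld and Martin (\cite{LM}), who computed it for very general curves and for very general hypersurfaces of large degree. In both cases it equals $(\irr(X)-1)^2$, where $\irr(X)$ is the degree of irrationality.

A morphism $\eta\colon C\to\mathbb{P}^1$ of degree $k$ gives two symmetric correspondences on $C^{(2)}$, namely the closures of
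\begin{align*}
\delta_\eta&=\{(x+x',\,y+x')\ |\ \eta(y)=\eta(x),\ y\neq x\},\\
\Gamma_\eta&=\{(x+x',\,y+y')\ |\ \eta(y)=\eta(x),\ \eta(y')=\eta(x'),\ y\neq x,\ y'\neq x'\}.
\end{align*}
Their degrees are $2k-2$ and $(k-1)^2$. Izadi, Martin and Zhang have recently shown that $\delta_\eta$ computes $\ac(C^{(2)})$ when $C$ is a very general $k$-gonal curve with $k\geq3$ and $g>6k-2$ (\cite[Theorem G]{IMZ}). Since the gonality can be as large as $\lfloor (g+3)/2\rfloor$, this leaves open about two thirds of its values, including that of the very general curve. We prove the following.

\begin{theorem}\label{main}
Let $g\geq 28$ and $3\leq k\leq \lfloor (g+3)/2\rfloor$. If $C$ is a very general curve of genus $g$ and gonality $k$, then
\[
\ac(C^{(2)})=4(k-1)^2.
\]
In particular, for a very general curve of genus $g\geq 28$ this number is $g^2$ if $g$ is even and $(g+1)^2$ if $g$ is odd.
\end{theorem}

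We deduce it from a classification in which only one of the two degrees is bounded.

\begin{theorem}[Classification]\label{class}
Let $C$ be as in Theorem \ref{main} and let $Z$ be a self-correspondence of $C^{(2)}$ with $a(Z)\leq 2k-2$. Then there is a morphism $\eta\colon C\to\mathbb{P}^1$ of degree $k$ such that one of the following holds:
\begin{enumerate}
\item $Z=\delta_\eta$.
\item $k=3$ and $Z=\Gamma_\eta$.
\end{enumerate}
\end{theorem}

A general fibre of $Z$ is a set of pairs of points of $C$, that is, a graph. As in the work of Bastianelli (\cite{Bas}) and in \cite{IMZ}, Mumford's trace of two-forms (\cite{Mum}) gives a linear relation among the corresponding chords of the canonical curve. Together with Brill-Noether theory, this excludes all unwanted graphs except a union of at least $g-2$ disjoint edges. The vertices of such a graph need not form a special divisor, so a different argument is required when $2k\geq g$.

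In that case we deform the curve. Each Schiffer variation gives a new relation among the chords, by means of adjoint forms as in Collino and Pirola (\cite{CP}). The original relation defines a symplectic form for which the holomorphic differentials are close to being Lagrangian. Comparing the relations, we obtain a rational function on $C$ whose degree is too small.

The paper is organized as follows. Section \ref{back} collects the properties of $C$ that we use. In Section \ref{graph} we attach a graph to a correspondence and find linear series supported on its vertices. In Section \ref{deform} we construct the relations coming from deformations. In Section \ref{proof} we prove Theorems \ref{class} and \ref{main}. In Section \ref{comments} we compare the result with the degree of irrationality and indicate what remains open.

\textbf{Notation:} The base field is $\mathbb{C}$. From now on $C$ is as in Theorem \ref{main}, $S=C^{(2)}$ and $V=H^0(C,K_C)$. For an effective divisor $E$ we write $V(-E)=H^0(C,K_C-E)$. We identify $H^0(S,\Omega^1_S)$ with $V$ and $H^0(S,K_S)$ with $\bigwedge^2V$. At a point $D=x_1+x_2$ with $x_1\neq x_2$ we have $T_DS=T_{x_1}C\oplus T_{x_2}C$, and $\partial_1,\partial_2$ denote generators of the two summands. A \emph{net} is a linear series of dimension two.

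\section{Background on curves of given gonality}\label{back}

The curves of gonality $k$ form an irreducible locus in $\mathcal{M}_g$ of codimension
\[
\kappa=\max\{0,\ g+2-2k\}
\]
(see \cite{AC}). We use the generality of $C$ in three ways.

First, its moduli point lies on no proper subvariety of this locus defined over $\overline{\mathbb{Q}}$.

Second, its Mumford-Tate group is $\mathrm{GSp}_{2g}$ (see \cite[Remark 0.2]{IMZ}). Thus $H^1(C,\mathbb{Q})$ and the transcendental part of $H^2(S,\mathbb{Q})$ have only scalar endomorphisms as Hodge structures. Consequently, correspondences act as scalars on $V$ and on $\bigwedge^2V$.

Third, $C$ satisfies the following theorem, where $\rho(g,r,d)=g-(r+1)(g-d+r)$.

\begin{theorem}[{\cite[Theorem 1.1]{Pf}}]\label{pf}
If $g-d+r>0$, then
\[
\dim W^r_d(C)\leq\max_{0\leq \ell\leq r}\ \big(\rho(g,r-\ell,d)-\ell k\big),
\]
and $W^r_d(C)$ is empty when the right hand side is negative.
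\end{theorem}

So if $C$ has a $g^r_d$ with $g-d+r>0$, there are integers $j,\ell\geq0$ such that
\begin{equation}\label{bn}
j+\ell=r\qquad\text{and}\qquad d\geq \ell k+j(g-d+j+1).
\end{equation}

\begin{lemma}\label{nets}
Let $d$ be the degree of a net on $C$. If $k\leq 9$, then $d\geq 2k$. If $k\geq 10$, then $d\geq 20$ and $d\geq 4k/3$. In both cases $d>k+1$.
\end{lemma}

\begin{proof}
By \eqref{bn}, either $d\geq g+2$ or
\[
d\geq\min\Big\{2k,\ \frac{g+k+2}{2},\ \frac{2g}{3}+2\Big\}.
\]
The statement follows from $g\geq 28$ and $g\geq 2k-3$.
\end{proof}

\begin{lemma}\label{const}
Every rational map from $C\times C$ to $W^1_k(C)$ is constant.
\end{lemma}

\begin{proof}
If $2k\leq g+2$, then $W^1_k(C)$ is finite by Theorem \ref{pf}. Otherwise $g=2s+1$, $k=s+2$ and $C$ has general moduli. Then $W^1_k(C)$ is a smooth irreducible curve (\cite[Chapter V]{ACGH}) of genus
\[
1+\frac{s}{s+2}\binom{2s+2}{s+1}>g
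\]
(see \cite{EH}), so it is not dominated by $C$.
\end{proof}

Finally, we will often use the following consequence of the Riemann-Roch theorem:
\begin{equation}\label{indep}
\dim V(-E)=g-\deg E\qquad\text{if $E\geq 0$ and }\deg E<k.
\end{equation}

\section{The graph of a correspondence}\label{graph}

Let $Z$ be a self-correspondence of $S$ and put $a=a(Z)$. Over a general point $D=x_1+x_2$ of the first factor, $Z$ consists of $a$ distinct points $(D,D_1),\dots,(D,D_a)$. The divisors $D_i$ are reduced, and near $(D,D_i)$ the surface $Z$ is the graph of a local isomorphism
\[
s_i\colon (S,D)\longrightarrow (S,D_i).
\]
We let $D$ vary in a Zariski open set where this holds and where the number of distinct points of $D+\sum D_i$ is constant. The monodromy of this open set is transitive on the $D_i$. Hence either every $D_i$ has a point in common with $D$, and we call $Z$ \emph{incident}, or none does, and we call $Z$ \emph{disjoint}.

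Since $Z$ acts as a scalar on two-forms, there is a constant $c$ with
\begin{equation}\label{trace}
\sum_{i=1}^a s_i^*(\omega\wedge\omega')=c\,\omega\wedge\omega'\qquad\text{for all }\omega,\omega'\in V.
\end{equation}

Assume for the rest of the section that $Z$ is disjoint. Let $T$ be the support of $\sum D_i$, viewed as a reduced divisor. The \emph{graph} of $Z$ has vertex set $T$ and edges $D_1,\dots,D_a$. We say that it is a \emph{matching} if the edges are pairwise disjoint. The monodromy has one or two orbits on $T$, and the valency is constant on each of them. If there are two orbits, every edge has one vertex in each.

\begin{lemma}\label{orbits}
Let $O\subset T$ be an orbit. Then $h^0(O+D)\geq 3$ or $h^0(O)\geq 2$. If $O=T$, then $h^0(T+D)\geq3$.
\end{lemma}

\begin{proof}
The points $y\in O$ are non-constant local functions of $D$, and together they define a correspondence from $S$ to $C$. So there is a constant $v$ such that
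\[
\sum_{y\in O}y^*\omega=v\,(x_1^*\omega+x_2^*\omega)\qquad\text{for all }\omega\in V.
\]
If $v\neq0$, evaluating on $\partial_1$ and $\partial_2$ gives two independent relations among the points of $O+D$ on the canonical curve. Hence $h^0(O+D)\geq3$.

If $v=0$, Abel's theorem shows that $O$ moves in a fixed linear series as $D$ varies, so $h^0(O)\geq2$. If moreover $O=T$, this series has dimension at least two, because $D_1\leq T$ fills an open subset of $S$.
\end{proof}

The next lemma is a variant of \cite[Theorem 4.3]{Bas} which takes the valency into account.

\begin{lemma}\label{rank}
Put $\varepsilon=0$ if $c=0$ and $\varepsilon=1$ otherwise, and let $E=T+\varepsilon D$. If all vertices have valency at most $\mu$, then
\[
h^0(E)-1\geq\frac{\deg T}{2\mu}+\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $d=\deg E$ and $r=h^0(E)-1$. The image of $V$ in $H^0(K_C|_E)\cong\mathbb{C}^d$ has dimension $d-r$. Equation \eqref{trace} at the point $D$ says that this image is isotropic for a skew-symmetric matrix $A$. The non-zero entries of $A$ correspond to the edges $D_i$ and, if $\varepsilon=1$, to $D$. An isotropic subspace has dimension at most $d-\frac12\rk A$, so $r\geq\frac12\rk A$.

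In the block of $A$ indexed by $T$ no column vanishes, and each row has at most $\mu$ non-zero entries. The supports of a basis of rows must cover all columns, so this block has rank at least $\deg T/\mu$. The block indexed by $D$ adds $2\varepsilon$ to the rank.
\end{proof}

\begin{corollary}\label{clifford}
If the graph is a matching, then $a\geq g-2$.
\end{corollary}

\begin{proof}
Here $\deg E=2a+2\varepsilon$ and $h^0(E)-1\geq\frac12\deg E$. As $C$ is not hyperelliptic, Clifford's theorem shows that $E$ is canonical or non-special. In the second case $\deg E\geq 2g$ by Riemann-Roch. So $2a+2\geq 2g-2$ in both cases.
\end{proof}

\section{Deforming a correspondence}\label{deform}

We keep the notation of Section \ref{graph}, with $Z$ disjoint. Put
\[
\mathcal{W}=\bigoplus_{i=1}^aT^*_{D_i}S.
\]
An element $\beta=(\beta_i)$ of $\bigoplus_i\bigwedge^2T_{D_i}S$ defines a skew-symmetric form on $\mathcal{W}$ by
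\[
\beta(\alpha,\alpha')=\sum_i\langle\beta_i,\alpha_i\wedge\alpha_i'\rangle.
\]
We call these forms \emph{diagonal}, and we apply them to elements of $V$ through the evaluation map $V\to\mathcal{W}$.

Fix a general effective divisor $P$ of degree $\kappa$ and put $V'=V(-x_1-P)$. The diagonal form $\lambda$ with $\lambda_i=ds_i(\partial_1)\wedge ds_i(\partial_2)$ is non-degenerate, and it vanishes on $V'$ by \eqref{trace}. We now construct diagonal forms which vanish on hyperplanes of $V'$.

\begin{proposition}\label{schiffer}
Assume that $\kappa+2<k$ and that the graph of $Z$ is a matching. For each index $i$ there are a point $y\in D_i$ and diagonal forms $\beta_p$, defined for $p\in C$ in a punctured neighbourhood of $y$, such that:
\begin{enumerate}
\item $\beta_p(\omega,\omega')=0$ for all $\omega,\omega'\in V(-x_1-P-p)$.
\item As $p\to y$, the form $\beta_p$ tends to a non-zero element of $\bigwedge^2T_{D_i}S$.
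\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The family.} Consider the components of the preimage of $Z$ in $(C\times C)^2$ which dominate $Z$. Let $Y$ be the disjoint union of their minimal resolutions, and let $\pi,\psi\colon Y\to C\times C$ be the projections. These data are defined over a finitely generated extension of $\overline{\mathbb{Q}}$, so we can spread them out. We obtain smooth projective families $\mathcal{C}\to B$ and $\mathcal{Y}\to B$ over a smooth base, and morphisms
\[
\pi,\psi\colon\mathcal{Y}\longrightarrow\mathcal{X}=\mathcal{C}\times_B\mathcal{C},
\]
which give back our data at a point $b\in B$ that is generic over $\overline{\mathbb{Q}}$. By the generality of $C$, the base dominates the $k$-gonal locus. Hence the image of the Kodaira-Spencer map at $b$ has codimension $\kappa$ in $H^1(T_C)$. Replacing $B$ by a germ of submanifold, we assume that this map is injective.

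The morphism $\pi$ is \'etale over $(x_1,x_2)$. Identifying $C\times C$ locally with $S$, the branches of $\psi\circ\pi^{-1}$ extend the maps $s_i$ over $B$. Each $s_i$ occurs twice, once for each ordering of $D_i$.

\textbf{The vector fields.} Consider the exact sequence
\[
0\longrightarrow T_C\longrightarrow T_{\mathcal{C}}|_C\longrightarrow T_bB\otimes\mathcal{O}_C\longrightarrow0.
\]
A meromorphic section of $T_{\mathcal{C}}|_C$ with prescribed principal parts in $T_C$ exists exactly when their class in $H^1(T_C)$ lies in $T_bB$, and it is then unique. The classes of simple poles are the Schiffer variations. They form the bicanonical curve, so they span $H^1(T_C)$. Since $P$ is general, those at the points of $P$ are a basis of a complement of $T_bB$.

Therefore, given $p\notin P$ and a local coordinate $z$ near $p$, there is a unique meromorphic section $\xi_p$ of $T_{\mathcal{C}}|_C$ with principal part
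\[
\frac{\partial_z}{z-z(p)}
\]
at $p$, with at most simple vertical poles on $P$, and regular elsewhere. It depends holomorphically on $p$ by Grauert's theorem. We also write $\xi_p$ for the meromorphic section $(\xi_p,\xi_p)$ of $T_{\mathcal{X}}|_{C\times C}$. For $p\notin T+D+P$ we define
\[
w_j(p)=ds_j\big(\xi_p(D)\big)-\xi_p(D_j)\in T_{D_j}S,
\]
which is a vertical vector because both terms have the same image in $T_bB$. Let $\gamma_p$ be the diagonal form with components $ds_j(\partial_1)\wedge w_j(p)$.

\textbf{The vanishing.} Let $\omega,\omega'\in V(-x_1-P-p)$. Pull back the families by a map from a bidisc to $B$ which sends the origin to $b$ and the coordinate vectors to the images of $\xi_{x_1}$ and $\xi_p$. Call the results $\mathcal{C}'$, $\mathcal{X}'$ and $\mathcal{Y}'$. Then $\xi_{x_1}$ and $\xi_p$ become lifts of the two coordinate vectors.

There is a unique meromorphic section of $\Omega^1_{\mathcal{C}'}|_C$ which restricts to $\omega$ on $T_C$ and annihilates these two lifts. It is holomorphic, because the lifts have only simple vertical poles and $\omega$ vanishes at all of them. Let $\widehat\omega$ be the sum of its two pull-backs to $\Omega^1_{\mathcal{X}'}|_{C\times C}$, and define $\widehat\omega'$ in the same way. Put
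\[
\Theta=\mathrm{Tr}_\pi\,\psi^*(\widehat\omega\wedge\widehat\omega').
\]
We claim that $\Theta$ is a holomorphic section of $\Omega^2_{\mathcal{X}'}|_{C\times C}$. Indeed, $\pi$ is finite over a neighbourhood of every point of $C\times C$ outside a finite set. Over such a neighbourhood the trace is an $\mathcal{O}$-linear map $\pi_*\Omega^2_{\mathcal{Y}'}\to\Omega^2_{\mathcal{X}'}$ (see \cite{Gr}), and $\pi_*$ commutes with restriction to the central fibre. So $\Theta$ is holomorphic outside a finite set, and hence everywhere.

Now restrict the function $\Theta(\xi_{x_1},\xi_p)$ to the curve $C\times\{x_2\}$. Along this curve the polar parts of both vector fields are tangent to the first factor. Since $\Theta$ is alternating, the function has at most simple poles, all of them on $x_1+p+P$. This divisor has degree $\kappa+2<k$, so the function is constant. In particular its residue at $x_1$ vanishes, that is,
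\[
0=\Theta(\partial_1,\xi_p)(x_1,x_2)=2\sum_j(\widehat\omega\wedge\widehat\omega')\big(ds_j(\partial_1),ds_j(\xi_p(D))\big).
\]
As $\widehat\omega$ and $\widehat\omega'$ annihilate $\xi_p(D_j)$, the right hand side is $2\gamma_p(\omega,\omega')$.

\textbf{The limit.} Choose $y\in D_i$ such that the non-zero vector $ds_i(\partial_1)$ does not lie in the summand $T_yC$. Take a coordinate $z$ centred at $y$ and put $\beta_p=z(p)\gamma_p$. When $p\to y$, the vector $z(p)\xi_p(q)$ tends to $-\partial_z$ for $q=y$, and to zero for every other point $q$ of $T+D$. Since $y$ belongs neither to $D$ nor to any other edge, $\beta_p$ tends to $\partial_z\wedge ds_i(\partial_1)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{proof}

Let $Z$ be a self-correspondence with $a\leq 2k-2$. We treat separately the incident and the disjoint case.

\subsection{Incident case}

Here we use the argument given for curves in \cite{LM}. Each $D_i$ contains exactly one of the points $x_1,x_2$. The monodromy exchanges these points, so each of them lies in $e=a/2\leq k-1$ of the $D_i$. Let $y_1+x_2,\dots,y_e+x_2$ be those containing $x_2$.

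For fixed $x_2$, the assignment $x_1\mapsto y_1+\dots+y_e$ is a correspondence on $C$. The derivatives $\partial y_j/\partial x_1$ are non-zero because the $s_i$ are local isomorphisms. Since this correspondence acts as a scalar on $V$, the distinct points $x_1,y_1,\dots,y_e$ impose dependent conditions on $V$. By \eqref{indep}, $e=k-1$ and their sum moves in a $g^1_k$.

By Lemma \ref{const} this pencil does not depend on $(x_1,x_2)$. If $\eta$ is the associated morphism, then $Z\subset\delta_\eta$. Both have degree $2k-2$, so $Z=\delta_\eta$.

\subsection{Disjoint case}

\begin{lemma}\label{nonmatching}
If the graph of $Z$ is not a matching, then $k=3$ and $Z=\Gamma_\eta$.
\end{lemma}

\begin{proof}
Suppose that there are two orbits of vertices. One of them has valency at least two, and hence at most $k-1$ points. This contradicts Lemmas \ref{orbits} and \ref{nets}. So there is a single orbit, of valency $\mu\geq2$, and
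\[
N:=\deg T=\frac{2a}{\mu}\leq\frac{4k-4}{\mu}.
\]
By Lemma \ref{orbits}, $T+D$ moves in a net. Let $E$ and $\varepsilon$ be as in Lemma \ref{rank}, and put $d=\deg E$ and $r=h^0(E)-1$.

\textbf{Suppose first that $k\leq9$.} Lemma \ref{nets} gives $N+2\geq2k$. Hence $\mu=2$, $N=a=2k-2$, and $|T+D|$ has no base points. The same lemma gives $r\leq1+\varepsilon$, whereas $r\geq\frac{k-1}{2}+\varepsilon$ by Lemma \ref{rank}. Thus $k=3$.

By the Castelnuovo-Severi inequality, every morphism $C\to\mathbb{P}^1$ of degree six factors through the trigonal map $\eta$. So $T+D$ is the sum of the fibres of $\eta$ through $x_1$ and $x_2$. Each $D_i$ is a general point of $S$, so it has one point in each fibre. Hence $Z\subset\Gamma_\eta$, and both have degree four.

\textbf{Suppose now that $k\geq10$.} Lemma \ref{nets} gives $N\geq18$ and $N\geq\frac{4k}{3}-2>k-1$. Hence $\mu\leq3$.

If $\mu=3$, then $r\geq3$ by Lemma \ref{rank}, and $d\leq(4k+2)/3$. Removing a point we get a net of degree less than $4k/3$, which is impossible.

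If $\mu=2$, then $r\geq5$ and $d\leq4r$ by Lemma \ref{rank}. Moreover $d\leq2k\leq g+3$, so $g-d+r>0$ and \eqref{bn} applies. Combining it with $d\leq4(j+\ell)$ and $k\geq10$ we obtain
\begin{equation}\label{last}
0\leq6\ell\leq j\,(3+d-g-j).
\end{equation}
In particular $j\geq1$ and $6\ell\leq j(6-j)$, which forces $r=j+\ell\leq6$. Then $d\leq24\leq g-4$, and the right hand side of \eqref{last} is negative. This is a contradiction.
\end{proof}

\begin{proposition}\label{nomatching}
The graph of $Z$ is not a matching.
\end{proposition}

\begin{proof}
Suppose that it is. Corollary \ref{clifford} gives $2k\geq g$, so $\kappa\leq2$ and $k\geq14$. Thus Proposition \ref{schiffer} applies. Let $n=\dim V'=g-1-\kappa$. There are two possibilities:
\begin{itemize}
\item $2k=g+2-\kappa$. Then $a\leq n+1$, and we put $\nu=4$.
\item $2k=g+3$. Then $\kappa=0$, $k\geq16$ and $a\leq n+2$, and we put $\nu=6$.
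\end{itemize}
In both cases
\begin{equation}\label{num}
2+2(a-n)\leq\nu\qquad\text{and}\qquad 1+\kappa+2(\nu+1)<k.
\end{equation}
By \eqref{indep} and the second inequality, $V'$ surjects onto the sum of any $\nu+1$ of the summands of $\mathcal{W}$.

We begin with a remark on the forms $\beta_p$ of Proposition \ref{schiffer}. For $p$ close to $y$, the restriction of $\beta_p$ to $V'$ is non-zero, since its limit is non-zero. It vanishes on the hyperplane of differentials that are zero at $p$. Therefore its kernel $N_p\subset V'$ has codimension two, and
\begin{equation}\label{ker}
\omega(p)=0\qquad\text{for all }\omega\in N_p.
\end{equation}
An element of the kernel of $V'\to\mathcal{W}$ lies in all the $N_p$, so it is zero. Hence we may regard $V'$ as a $\lambda$-isotropic subspace of $\mathcal{W}$. Its orthogonal $V'^\perp$ satisfies $\dim V'^\perp/V'=2(a-n)$.

Fix one such point $q$. Since $\beta_q$ and $\lambda$ are diagonal, there is an operator $M$ on $\mathcal{W}$, acting by a scalar $M_i$ on the $i$-th summand, such that
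\[
\beta_q(\alpha,\alpha')=\lambda(M\alpha,\alpha').
\]
We have $MN_q\subset V'^\perp$. By \eqref{num}, the subspace
\[
W=\{\omega\in V'\ |\ M\omega\in V'\}
\]
has codimension at most $\nu$ in $V'$.

\textbf{Claim:} There is a constant $m$ such that $M\omega=m\omega$ for all $\omega\in W$.

\emph{Proof of the claim:} The space $W$ surjects onto some summand $T^*_{D_i}S$, for otherwise its codimension in $V'$ would be at least $\nu+1$. Apply Proposition \ref{schiffer} to this index. For all $p$ in a small punctured disc, $\beta_p$ is non-zero on $W$. Hence $W$ surjects onto the symplectic plane $V'/N_p$.

As $\beta_p$ is diagonal, for $\omega,\omega'\in W$ we have
\[
\beta_p(M\omega,\omega')=\beta_p(\omega,M\omega')\qquad\text{and}\qquad\beta_p(M\omega,\omega)=0.
\]
By the first identity $M$ sends $W\cap N_p$ into $N_p$, so it induces an endomorphism of $V'/N_p$. By the second, every vector is an eigenvector, so this endomorphism is a scalar $m(p)$. From \eqref{ker} we get
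\[
(M\omega)(p)=m(p)\,\omega(p)\qquad\text{for all }\omega\in W.
\]
This holds for infinitely many $p$. Therefore the rational function $m=M\omega/\omega$ does not depend on the non-zero element $\omega\in W$.

Every $\omega\in W$ vanishes on the polar divisor of $m$. If $m$ were not constant, this divisor would have degree at least $k$, and by \eqref{indep} the codimension of $W$ in $V$ would be at least $k-1$. But this codimension is at most $1+\kappa+\nu<k-1$. $\Diamond$

Let $I=\{i\ |\ M_i\neq m\}$. By the claim, $W$ vanishes on $D_i$ for all $i\in I$. Since $W$ has codimension at most $\nu$ in $V'$, we get $2|I|\leq\nu$. So the divisor
\[
x_1+P+q+\sum_{i\in I}D_i
\]
has degree less than $k$. By \eqref{indep} there is $\omega\in V'$ which vanishes on $D_i$ for all $i\in I$ but not at $q$. For this differential $M\omega=m\omega$, and hence
\[
\beta_q(\omega,\omega')=m\,\lambda(\omega,\omega')=0\qquad\text{for all }\omega'\in V'.
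\]
Thus $\omega\in N_q$, contradicting \eqref{ker}.
\end{proof}

Lemma \ref{nonmatching} and Proposition \ref{nomatching} settle the disjoint case, and Theorem \ref{class} is proved.

\begin{proof}[Proof of Theorem \ref{main}]
Applying Theorem \ref{class} to $Z$ and to its transpose, we see that $a(Z)\geq2k-2$ and $b(Z)\geq2k-2$ for every self-correspondence $Z$. On the other hand, any irreducible component of $\delta_\eta$ is a self-correspondence with both degrees at most $2k-2$. So $\delta_\eta$ is irreducible and $\ac(S)=(2k-2)^2$.
\end{proof}

\section{Further comments}\label{comments}

\begin{remark}
For $k=3$ the last argument also shows that $\Gamma_\eta$ is irreducible of bidegree $(4,4)$. So the second case of Theorem \ref{class} does occur, and it should be added to the description of the minimal correspondences in \cite[Theorem G]{IMZ}.
\end{remark}

It is observed in \cite{IMZ} that symmetric squares with $\irr(C^{(2)})=k^2$ do not follow the pattern of curves and hypersurfaces. The same is true in every gonality.

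\begin{corollary}
For $C$ as in Theorem \ref{main}, $\ac(C^{(2)})<(\irr(C^{(2)})-1)^2$.
\end{corollary}

\begin{proof}
Suppose that $S\dashrightarrow\mathbb{P}^2$ is dominant of degree at most $2k-1$. It is not birational, so its fibre product with itself contains a self-correspondence $Z$ with $a(Z)\leq2k-2$. By Theorem \ref{class}, $Z$ is $\delta_\eta$ or $\Gamma_\eta$, and the general fibre is $\{D,D_1,\dots,D_{2k-2}\}$. Then any two distinct $D_i$ must be related by $Z$. This fails for $\delta_\eta$, where two of the $D_i$ are disjoint, and for $\Gamma_\eta$, where two of them share a point. Hence $\irr(S)\geq2k$.
\end{proof}

\begin{remark}
The bound $g\geq28$ is used in Lemmas \ref{nets} and \ref{nonmatching} and in \eqref{num}, and we do not claim that it is optimal. Together with \cite[Theorem G]{IMZ}, our result leaves undecided only the finitely many pairs $(g,k)$ with $k\geq3$ and $g\leq\min\{27,6k-2\}$. For hyperelliptic curves the invariant is $1$. We do not treat higher symmetric products, since the proof of Proposition \ref{nomatching} needs $a$ to be close to $g$.
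\end{remark}

\end{document}
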